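\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\kk}{\Bbbk}

\title[A linear algebra proof of the rank criterion for similarity]
{A linear algebra proof of the rank criterion\\ for simultaneous similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Derksen, Klep, Makam and
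Vol\v{c}i\v{c}: two $m$-tuples of $n\times n$ matrices over an arbitrary field are
simultaneously similar exactly when every linear matrix pencil of size $mn$ has the
same rank at both. Earlier proofs go through indecomposable modules and radicals of
endomorphism rings. Here this theory is replaced by one minimal choice of a vector,
which produces intertwiners in opposite directions whose product has a nonzero fixed
vector. The rest is the rank--nullity theorem and the Fitting decomposition of a
matrix. It is also shown that pencils of size $n^2$ suffice for every $m$, and that a
separating pencil can be found by Gaussian elimination.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $A=(A_1,\dots,A_m)$ and $B=(B_1,\dots,B_m)$ be tuples of $n\times n$ matrices over
a field. They are called {\bf (simultaneously) similar} when one invertible matrix $P$
satisfies $PA_i=B_iP$ for every $i$. For $m=1$ the rational canonical form decides
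similarity. For $m\ge2$ the classification problem is wild \cite{Dro}, and one asks
instead for invariants that tell orbits apart. Polynomial invariants cannot do this,
since they are constant on orbit closures. Ranks can drop on the boundary of an orbit,
which makes them natural candidates.

Curto and Herrero \cite{CH} proposed to describe closures of similarity orbits by the
ranks of noncommutative polynomials. Hadwin and Larson \cite{HL} found that these ranks
do not even determine the orbit, and suggested using matrices of noncommutative
polynomials. Derksen, Klep, Makam and Vol\v{c}i\v{c} disproved the resulting conjecture
on orbit closures, and established its two-sided version in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{DKMV}}]\label{t:main}
Over any field, the following conditions on $A,B\in\Mat_n^m$ are equivalent:
\begin{enumerate}[\rm(i)]
\item $A$ is similar to $B$;
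\item whenever $T_0,\dots,T_m\in\Mat_{mn}$,
\begin{equation}\label{e:rank}
\rk\Big(I\otimes T_0+\sum_{i=1}^m A_i\otimes T_i\Big)
=\rk\Big(I\otimes T_0+\sum_{i=1}^m B_i\otimes T_i\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The known proofs regard $A$ and $B$ as modules $M$ and $N$ over a free algebra. The one
in \cite{DKMV} quotes Auslander's theorem that dimensions of homomorphism spaces
determine a module \cite{Aus}, together with a refinement from \cite{FNS} that bounds
the size of the test modules. Bongartz \cite{Bon89} had given a short proof of
Auslander's theorem, by finding a common direct summand of $M$ and $N$ and cancelling
it. The simplest proof known to us that also gives the size bound is the one of Bongartz
and Friedland \cite[Theorem 3, Corollary 1 and Section 4]{BF}, who trace the criterion
back to \cite{Fri,Bon95}. They first show that each of $M,N$ is a quotient of a power
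of the other, and then decompose both modules into indecomposables. If no summand is
shared, all maps between $M$ and $N$ lie in the radical of the module category. This
gives $JM=M$ for the Jacobson radical $J$ of $\End M$, so $M=0$ because $J$ is
nilpotent. The general case follows by cancellation.

We keep Bongartz's plan of cancelling a common summand, but find the summand without any
structure theory. Comparing two pencils that differ by one column shows that no nonzero
vector is killed by all intertwiners from $A$ to $B$, or by all those from $B$ to $A$.
Now take a nonzero vector whose images under the latter intertwiners form a space of
least dimension. Minimality at once yields intertwiners $F,G$ in opposite directions
and a vector $v\neq0$ with $GFv=v$, and the image of $(GF)^n$ is the common summand.
Indecomposable modules, local rings, radicals and the Krull--Remak--Schmidt theorem do
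not appear. Of the machinery behind the earlier proofs only Fitting's decomposition of
a matrix remains, and we include its proof.

The contribution of this paper is the minimality argument, Lemma \ref{l:fix}, and the
proof built around it. The argument is in the spirit of the usual proof of Brauer's
lemma on minimal left ideals \cite[(10.22)]{Lam}. The fact it delivers, that nonzero
modules which cogenerate each other share a summand, is known: it is dual to the fact
behind Roiter's normalization lemma (see \cite{Rin}), and it is the middle step of
\cite{BF}. Writing the intertwining equations as a pencil is standard
\cite{Fri,DKMV,BF}. Splitting off a summand with a non-nilpotent product of
intertwiners is standard too, and underlies the isomorphism test of Brooksbank and
Luks \cite{BL}.

Section \ref{sec2} fixes notation and recalls Fitting's decomposition. Theorem
\ref{t:main} is proved in Section \ref{sec3}, without appeal to any of the works cited
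above. Two supplements follow the proof. Corollary \ref{c:nom} lowers the size bound
$n^3+n$ of \cite[Section 3.2]{DKMV} to $n^2$, and Section \ref{sec4} turns the proof
into a procedure for finding a separating pencil.

\section{Preliminaries}\label{sec2}

We work over an arbitrary field $\kk$, with $m,n\ge1$. The space of $n\times n$ matrices
over $\kk$ is denoted by $\Mat_n$. A {\bf pencil} is a matrix
$L=T_0+x_1T_1+\cdots+x_mT_m$, where the $T_i$ are matrices over $\kk$ of a common,
possibly rectangular, size. Its value at $X\in\Mat_n^m$ is
$I\otimes T_0+\sum_iX_i\otimes T_i$. Only the rank of this value matters, so we reorder
its rows and columns, and let $L(X)$ be the block matrix obtained by substituting $X_i$
for $x_i$ and $I_n$ for $1$ in each entry of $L$. Adding zero rows or columns to $L$
does not affect $\rk L(X)$. Conjugating $X$ multiplies $L(X)$ on both sides by
invertible block diagonal matrices, so it does not affect the rank either. For the
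componentwise direct sum of tuples we have
\begin{equation}\label{e:add}
\rk L(X\oplus Y)=\rk L(X)+\rk L(Y).
\end{equation}

For $A,B\in\Mat_n^m$ and $v\in\kk^n$ put
\begin{align*}
\Hom(A,B)&=\{Z\in\Mat_n\colon ZA_i=B_iZ \text{ for all } i\},\\
\Hom(A,B)v&=\{Zv\colon Z\in\Hom(A,B)\}.
\end{align*}
Both are vector spaces. Elements of $\Hom(A,B)$ are called {\bf intertwiners} from $A$
to $B$. They can be composed: if $F\in\Hom(A,B)$ and $G\in\Hom(B,C)$, then
$GF\in\Hom(A,C)$.

The next lemma is a well-known form of Fitting's decomposition.

\begin{lemma}\label{l:fit}
Let $A,B\in\Mat_n^m$, $F\in\Hom(A,B)$ and $G\in\Hom(B,A)$. If $GF$ is not nilpotent,
then $A$ is similar to $C\oplus A'$ and $B$ is similar to $C\oplus B'$, for some
$1\le r\le n$, $C\in\Mat_r^m$ and $A',B'\in\Mat_{n-r}^m$.
\end{lemma}

\begin{proof}
For $H\in\Mat_n$ the chain $\kk^n\supseteq\im H\supseteq\im H^2\supseteq\cdots$ is
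constant from $\im H^n$ on. So $H$ acts bijectively on $\im H^n$, whence
$\kk^n=\im H^n\oplus\ker H^n$. Thus for $P=(GF)^n\ne0$ and $Q=(FG)^n$,
$$\kk^n=\im P\oplus\ker P=\im Q\oplus\ker Q.$$
The first two summands are invariant under the $A_i$, which commute with $P$, and
likewise the last two are invariant under the $B_i$. Since $FP=QF$ and $GQ=PG$, the
matrices $F$ and $G$ restrict to maps $\im P\to\im Q$ and $\im Q\to\im P$. Both
composites are bijective. Hence $F$ identifies the restriction of $A$ to $\im P$ with
the restriction of $B$ to $\im Q$, and this is the common block $C$.
\end{proof}

\section{Similarity from rank equalities}\label{sec3}

First we read off the dimension of $\Hom(C,X)v$ from the ranks of two pencils.

\begin{lemma}\label{l:col}
For $C\in\Mat_n^m$ and $0\ne v\in\kk^n$ there is an $mn\times n$ pencil $L$ such that
$$\dim\Hom(C,X)v=n-\rk L(X)+\rk L'(X)\qquad\text{for all }X\in\Mat_n^m,$$
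where $L'$ is $L$ with its first column deleted.
\end{lemma}

\begin{proof}
Extend $v=b_1$ to a basis $b_1,\dots,b_n$ of $\kk^n$, and write
$C_ib_j=\sum_\ell c_{ij\ell}b_\ell$. A matrix $Z$ is specified by the vectors
$z_j=Zb_j$, and it belongs to $\Hom(C,X)$ exactly when
$$X_iz_j-\sum_{\ell=1}^n c_{ij\ell}z_\ell=0\qquad(1\le i\le m,\ 1\le j\le n).$$
The matrix of this system is $L(X)$, where $L$ has the entry
$\delta_{j\ell}x_i-c_{ij\ell}$ in row $(i,j)$ and column $\ell$. Requiring $Zv=0$
removes the unknown $z_1$, and so replaces $L$ by $L'$. Therefore the map $Z\mapsto Zv$
on $\Hom(C,X)$ has a domain of dimension $n^2-\rk L(X)$ and a kernel of dimension
$n(n-1)-\rk L'(X)$. Subtracting gives the formula.
\end{proof}

The following lemma takes the place of the representation theory in the earlier proofs.

\begin{lemma}\label{l:fix}
Let $A,B\in\Mat_n^m$, and assume that $\Hom(A,B)v\ne0$ and $\Hom(B,A)v\ne0$ for every
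nonzero $v\in\kk^n$. Then there are $F\in\Hom(A,B)$ and $G\in\Hom(B,A)$ such that $GF$
fixes a nonzero vector.
\end{lemma}

\begin{proof}
Choose $u\ne0$ for which $\dim\Hom(B,A)u$ is least. By assumption there are
$G_0\in\Hom(B,A)$ with $v=G_0u\ne0$, and $F\in\Hom(A,B)$ with $Fv\ne0$. Since
$\Hom(B,A)FG_0\subseteq\Hom(B,A)$, we have
\begin{equation}\label{e:incl}
\Hom(B,A)Fv\subseteq\Hom(B,A)u.
\end{equation}
By the choice of $u$ this is an equality. The right-hand side contains $v$, so $v=GFv$
for some $G\in\Hom(B,A)$.
\end{proof}

\subsection{Proof of Theorem \texorpdfstring{\ref{t:main}}{1.1}}

The implication (i)$\Rightarrow$(ii) was noted in Section \ref{sec2}. Conversely, by
padding pencils with zeros we see that (ii) implies
\begin{equation}\label{e:star}
\rk L(A)=\rk L(B)\quad\text{for all $L$ with at most $mn$ rows and at most $n$ columns.}
\end{equation}
We show by induction on $n$ that \eqref{e:star} implies (i).

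Let $0\neq v\in\kk^n$. By \eqref{e:star} and Lemma \ref{l:col} with $C=A$,
$$\dim\Hom(A,B)v=\dim\Hom(A,A)v,$$
and this is positive because $I\in\Hom(A,A)$. Symmetrically, $\Hom(B,A)v\ne0$. So Lemma
\ref{l:fix} provides intertwiners $F,G$ such that $GF$ fixes a nonzero vector, and is
thus not nilpotent. By Lemma \ref{l:fit} we may assume that $A=C\oplus A'$ and
$B=C\oplus B'$, with $C$ of size $r\ge1$. If $r=n$, then $A=B$; this covers the case
$n=1$. Otherwise \eqref{e:add} lets us subtract $\rk L(C)$ from both sides of
\eqref{e:star}, so the smaller tuples $A'$ and $B'$ satisfy \eqref{e:star} as well.
They are similar by the induction hypothesis, and hence so are $A$ and $B$. \qed

\begin{remark}
Lemmas \ref{l:fit} and \ref{l:fix} hold, with the same proofs, for nonzero
finite-dimensional modules $M,N$ over any $\kk$-algebra $\Lambda$. The role of Lemma
\ref{l:col} is then played by the identity
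$$\dim\Hom(M,X)v=\dim\Hom(M,X)-\dim\Hom(M/\Lambda v,X).$$
The same induction shows that $M\cong N$ if $\dim\Hom(Y,M)=\dim\Hom(Y,N)$ for every
quotient $Y$ of $M$ or $N$. This is the dual form of the implication
(b)$\Rightarrow$(a) in \cite[Theorem 3]{BF}, and it contains Auslander's theorem.
\end{remark}

\subsection{A bound in terms of \texorpdfstring{$n$}{n} alone}

When $m$ is large, most rows of a separating pencil can be discarded.

\begin{corollary}\label{c:nom}
Tuples $A,B\in\Mat_n^m$ are similar exactly when \eqref{e:rank} holds for all
$T_0,\dots,T_m\in\Mat_{n^2}$.
\end{corollary}

\begin{proof}
Suppose $A$ and $B$ are not similar. Then \eqref{e:star} fails, so after possibly
exchanging $A$ and $B$ there is a pencil $L$ with at most $n$ columns and
$\rho=\rk L(A)>\rk L(B)$. As $L(A)$ has at most $n^2$ columns, $\rho\le n^2$. Choose
$\rho$ linearly independent rows of $L(A)$. They come from at most $\rho$ rows of $L$,
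which form a pencil $K$ with $\rk K(A)=\rho>\rk L(B)\ge\rk K(B)$. Now pad $K$ with
zeros to size $n^2\times n^2$. The converse is clear.
\end{proof}

\section{Finding a separating pencil}\label{sec4}

The construction of a separating pencil in \cite[Section 7.1]{DKMV} computes radicals
of endomorphism rings and indecomposable summands. The proof above avoids both, since
the minimal choice in Lemma \ref{l:fix} can be replaced by a descent.

\begin{algorithm}
A similarity test that returns a separating pencil.\\
{\bf Input:} $A,B\in\Mat_n^m$.
\begin{description}
\setlength\itemsep{.5em}
\item[Step 1] If the current tuples have size $0$, report that the input tuples are
similar. Otherwise pick a nonzero vector $u$.

\item[Step 2] If $\Hom(B,A)u=0$, go to Step 4 with the pair $(B,u)$. Otherwise pick
$0\ne v\in\Hom(B,A)u$. If $\Hom(A,B)v=0$, go to Step 4 with the pair $(A,v)$. Otherwise
pick $F\in\Hom(A,B)$ with $Fv\ne0$.

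\item[Step 3] If $GFv=v$ has a solution $G\in\Hom(B,A)$, replace $A,B$ by the tuples
$A',B'$ of Lemma \ref{l:fit} and return to Step 1. If not, replace $u$ by $Fv$ and
return to Step 2.\\
In the second case the inclusion \eqref{e:incl} is strict, so $\dim\Hom(B,A)u$ drops.

\item[Step 4] Form the pencils $L,L'$ of Lemma \ref{l:col} for the given pair, and
return one whose ranks at $A$ and $B$ differ.\\
Such a pencil exists because the dimension in Lemma \ref{l:col} is zero at one of $A,B$
and positive at the other. By \eqref{e:add} it also separates the input tuples.
\end{description}
\end{algorithm}

There are at most $n$ cancellations, and Step 2 is executed at most $n+1$ times after
each visit to Step 1. Every step is carried out by matrix multiplication and Gaussian
elimination, so the number of operations in $\kk$ is polynomial in $m$ and $n$.

\begin{example}
Take the $3\times3$ pairs $A=(E_{12},E_{13})$ and $B=(E_{21},E_{31})$ of
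\cite[Example 5]{HL}, and let $e_1,e_2,e_3$ be the standard basis. Every
$Z\in\Hom(A,B)$ satisfies
$$Ze_1=B_1Ze_2=B_2Ze_3\in\kk e_2\cap\kk e_3=0.$$
For $C=A$ and the standard basis, the pencil $L'$ of Lemma \ref{l:col} consists, up to
zero rows and the order of rows, of two diagonal copies of the column
$\big(\begin{smallmatrix}x_1\\x_2\end{smallmatrix}\big)$. This column has rank $2$ at
$A$ and rank $1$ at $B$. It is the separating pencil given in
\cite[Section 7.1]{DKMV}.
\end{example}

\end{document}
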